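# Stopping an invertible shift of Wiener space: a proof by one change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Üstünel proved that an almost surely invertible adapted shift of Wiener space remains invertible when its drift is stopped at a stopping time. He also gave formulas for the new inverse and the new density. We derive the theorem from a single identity, obtained by a change of variables between two uses of the strong Markov property. The identity needs no stochastic calculus. It holds for all adapted invertible maps with adapted inverse, and for all càdlàg processes with independent increments.

## 1. Introduction

### Notation

Let $W$ be the space of continuous paths $[0,1]\to\mathbb R^d$ starting at $0$, with identity map $I$, Wiener measure $\mu$ and expectation $E$. Let $(\mathcal F_t)$ be the canonical filtration, completed by the $\mu$-null sets. Stopping times take values in $[0,1]$. We take Borel versions of all maps and stopping times, which changes them only on null sets.

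A map $A:W\to W$ is *adapted* if $w\mapsto A(w)(t)$ is $\mathcal F_t$-measurable for every $t$. Its law is denoted by $A\mu$. As in [1], two maps $A,B$ are *a.s. inverse* if
$$A\mu\ll\mu,\qquad B\mu\ll\mu,\qquad A\circ B=B\circ A=I\quad\text{a.s.}$$

Let $H$ be the Cameron–Martin space, with $|h|_H^2=\int_0^1|\dot h_t|^2dt$. Let $L^0_a$ be the set of maps $u:W\to H$ with adapted derivative $\dot u$. For $u\in L^0_a$ and a stopping time $\tau$, put
$$\delta u=\int_0^1\dot u_t\cdot dw_t,\qquad \rho(-\delta u)=e^{-\delta u-\frac12|u|_H^2},\qquad u^\tau(t)=\int_0^t1_{[0,\tau]}(s)\,\dot u_s\,ds .$$

### The theorem

**Theorem 1** (Üstünel [1, Theorem 3.1]). *Let $u,v\in L^0_a$ with $E[\rho(-\delta u)]=1$. Suppose that $U=I+u$ and $V=I+v$ satisfy $U\circ V=V\circ U=I$ a.s. Let $\tau$ be a stopping time. Then $U^\tau=I+u^\tau$ has an a.s. inverse $S=I+\alpha$, where $\alpha\in L^0_a$ satisfies*
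$$\dot\alpha_t=\dot v_t\,1_{[0,\tau\circ S]}(t)\qquad dt\times d\mu\text{-a.e.}$$
*Moreover,*
$$\frac{dU^\tau\mu}{d\mu}=E\Big[\frac{dU\mu}{d\mu}\,\Big|\,\mathcal F_{\tau\circ S}\Big]=E\big[\rho(-\delta v)\,\big|\,\mathcal F_{\tau\circ S}\big].$$

### Previous work

The only earlier proof I know is the one in [1]. It has five steps.

1. Girsanov's theorem and Itô's representation theorem define $\alpha$ abstractly, through $dU^\tau\mu/d\mu=\rho(-\delta\alpha)$.
2. A filtering identity from [2, 3], proved with the innovation process, identifies $-\dot\alpha_t\circ U^\tau$ with the conditional expectation of $\dot u^\tau_t$ given the past of $U^\tau$.
3. A comparison of the filtrations of $U^\tau$ and $U$ removes this conditional expectation, so that $I+\alpha$ is a left inverse.
4. A theorem going back to Üstünel and Zakai [4] makes the left inverse two-sided.
5. A last computation gives the formula for $\alpha$. That formula is implicit, since it involves $S=I+\alpha$.

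Localisation of invertibility by stopping times appears in [4, §4]. Local invertibility and more general notions of invertibility were later studied by Lassalle and Üstünel [5] and Lassalle [6]. I have not been able to consult the full texts of [5, 6], so the comparison below is with [1].

### What is new

The contribution is a proof that replaces all five steps by one identity, equation (2) below. Both inverse relations, both absolute continuity statements and the conditional expectation formula for the density are read off from it. Its only probabilistic input is the strong Markov property, whose short proof is included. Girsanov's theorem enters only afterwards, to translate the hypothesis $E[\rho(-\delta u)]=1$ and to write $dU\mu/d\mu$ as $\rho(-\delta v)$. Neither of these points involves $\tau$.

The proof does not use the fact that $U$ is a shift, so it gives a more general theorem. To state it, we use the standard operation of splicing paths (compare [7, §6.1]):
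$$(x\oplus_tz)(s)=x(s\wedge t)+z(s)-z(s\wedge t).$$
This path follows $x$ until time $t$ and the increments of $z$ afterwards. For an adapted map $A$ and a stopping time $\tau$, define the adapted map
$$A^\tau(w)=A(w)\oplus_{\tau(w)}w .$$
Then $I^\tau=I$ and $(I+u)^\tau=I+u^\tau$, in agreement with the notation of Theorem 1.

**Theorem 2.** *Let $U,V:W\to W$ be adapted and a.s. inverse, and let $\tau$ be a stopping time. Then $\sigma=\tau\circ V$ is a stopping time, and $U^\tau$ and $S=V^\sigma$ are a.s. inverse. Moreover, almost surely,*
$$\tau\circ S=\sigma,\qquad \frac{dU^\tau\mu}{d\mu}=E\Big[\frac{dU\mu}{d\mu}\,\Big|\,\mathcal F_\sigma\Big].$$

Here the inverse is explicit. I claim no priority for the natural guess $\sigma=\tau\circ V$ by itself. To verify that guess path by path, one would need versions of the data adapted to the uncompleted filtration. One would also need a separate proof that $U^\tau\mu$ and $S\mu$ are absolutely continuous, in order to compose almost sure identities. Identity (2) makes both unnecessary.

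Section 2 contains the complete proofs of Theorems 1 and 2. Section 3 records extensions. The appendix, which is not used in these proofs, treats the invertibility criteria of [1] and the application to stochastic differential equations.

## 2. The proof

For a bounded Borel function $F$ on $[0,1]\times W\times W$, put
$$\bar F(t,x,y)=\int_WF(t,\;x\oplus_tz,\;y\oplus_tz)\,\mu(dz).$$
We use the strong Markov property in the following form: *for adapted maps $A,B$ and a stopping time $\tau$,*
$$E\big[F(\tau,A^\tau,B^\tau)\,\big|\,\mathcal F_\tau\big]=\bar F(\tau,A,B).\tag{1}$$

Here is the textbook argument. Put $\theta_tz=z-z(\cdot\wedge t)$. The time $\tau$ and the paths $A(\cdot\wedge\tau)$ and $B(\cdot\wedge\tau)$ are $\mathcal F_\tau$-measurable. Adding $\theta_\tau w$ to these paths gives $A^\tau$ and $B^\tau$. By the monotone class theorem, it therefore suffices to show that
$$E[1_C\,g(\theta_\tau w)]=E[1_C\,\bar g(\tau)],\qquad\text{where }\ \bar g(t)=\int g(\theta_tz)\,\mu(dz),$$
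for $C\in\mathcal F_\tau$ and $g$ a bounded continuous function of finitely many coordinates. If $\tau$ takes finitely many values, this is the independence of $\theta_t$ and $\mathcal F_t$, applied on each set $C\cap\{\tau=t\}$. In general, apply that case to $\tau_n=2^{-n}\lceil2^n\tau\rceil\downarrow\tau$ and let $n\to\infty$, using the right continuity of paths.

### Proof of Theorem 2

Since $V$ is adapted and $V\mu\ll\mu$, we have $V^{-1}\mathcal F_t\subset\mathcal F_t$. Hence $\{\sigma\le t\}=V^{-1}\{\tau\le t\}\in\mathcal F_t$, and $\sigma$ is a stopping time. Put
$$L=\frac{dU\mu}{d\mu},\qquad L_\sigma=E[L\mid\mathcal F_\sigma].$$
Since $\mu=U(V\mu)\ll U\mu$, we have $L>0$ a.s., and so $L_\sigma>0$ a.s.

From $V\circ U=I$ we get $(\tau,I,U)=(\sigma,V,I)\circ U$ a.s. Apply (1) at $\tau$, change variables by $U$, and apply (1) at $\sigma$:
$$\boxed{\,E\big[F(\tau,I,U^\tau)\big]=E\big[\bar F(\tau,I,U)\big]=E\big[L\,\bar F(\sigma,V,I)\big]=E\big[L_\sigma\,F(\sigma,S,I)\big].\,}\tag{2}$$

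Taking $F(t,x,y)=f(y)$ gives $U^\tau\mu=L_\sigma\,\mu$, which is the density formula.

Since $L_\sigma>0$, identity (2) shows that the laws of the triples
$$(\tau,I,U^\tau)\qquad\text{and}\qquad(\sigma,S,I)$$
have the same null sets. Comparing the middle coordinates gives $S\mu\sim\mu$. Also, a Borel relation in $(t,x,y)$ that holds a.s. for one triple holds a.s. for the other. We use this three times.

- The first triple satisfies $t=\tau(x)$. Hence $\sigma=\tau\circ S$ a.s.
- The first triple satisfies $y=U^\tau(x)$. Hence $I=U^\tau\circ S$ a.s.
- The second triple satisfies $x=S(y)$. Hence $I=S\circ U^\tau$ a.s. ∎

### Proof of Theorem 1

Girsanov's theorem [8, §3.5] states that if $u\in L^0_a$ and $E[\rho(-\delta u)]=1$, then
$$E[f\circ U\;\rho(-\delta u)]=E[f]\qquad\text{for all Borel }f\ge0.\tag{3}$$
Thus $U\mu\sim\mu$, and therefore $V\mu\sim V(U\mu)=\mu$. So Theorem 2 applies. It gives the inverse $S=I+v^\sigma$, with $\sigma=\tau\circ S$ a.s. The filtration is complete, so $\mathcal F_\sigma=\mathcal F_{\tau\circ S}$. With $\alpha=v^\sigma$, this proves every assertion except the last equality.

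That equality is the classical formula $L=\rho(-\delta v)$, whose proof we recall. For $b\in L^0_a$,
$$(\delta b)\circ U=\delta(b\circ U)+(b\circ U,u)_H .$$
If $\dot b$ is a step process, this is an identity between finite sums. The general case follows by approximating $b$ in probability, since $U\mu\ll\mu$ ensures that composition with $U$ preserves convergence in probability. Exponentiating gives
$$\rho(-\delta b)\circ U\;\rho(-\delta u)=\rho\big(-\delta(u+b\circ U)\big).\tag{4}$$
For $b=v$ the right side is $1$, because $u+v\circ U=V\circ U-I=0$. Applying (3) to $f\rho(-\delta v)$ now gives $E[f\rho(-\delta v)]=E[f\circ U]$. ∎

## 3. Extensions

**Independent increments.** Theorem 2 and its proof hold unchanged when $W$ is the space of càdlàg paths starting at $0$, with the σ-field generated by the coordinates, and $\mu$ is the law of any process with independent increments. Indeed, the proof of (1) uses only the independence of $\theta_t$ and $\mathcal F_t$, and right continuity. Right continuity also makes splicing jointly measurable and makes equality of two paths a measurable condition. Nothing else about $W$ or $\mu$ was used. In particular, the theorem holds for every Lévy process in $\mathbb R^d$.

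**Measure-preserving maps.** If $U\mu=\mu$ in Theorem 2, then $U^\tau\mu=\mu$. On Wiener space, the case $U=V=-I$ is the reflection principle, since $-U^\tau(w)$ is the path $w$ reflected after time $\tau$. So the reflection principle and Theorem 1 are both instances of (2).

## Appendix. The invertibility criteria and the stopped equation

The paper [1] also collects criteria for invertibility, notably the entropy criterion of [2, 3]. It uses one of them to restate Theorem 1 for stochastic differential equations. For completeness we prove these criteria too, without the innovation process. The ingredients here are known. The implication (c)⇒(a) is argued as in [3, §3], and (b)⇒(a) follows the idea in [1, §2]. The entropy step is a compact form of the Jensen argument found in [1], Lehec [9] and Hartmann [10].

Let $u\in L^0_a$ and $U=I+u$, and assume that $\rho=\rho(-\delta u)$ has mean $1$. By (3), $L=dU\mu/d\mu$ exists and is a.s. positive. Itô's representation theorem [8, §3.4] implies that every positive random variable of mean $1$ has the form $\rho(-\delta v)$ with $v\in L^0_a$. Write $L=\rho(-\delta v)$ and $V=I+v$.

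A *strong solution* of
$$dY_t=-\dot u_t\circ Y\,dt+dw_t,\qquad Y_0=0,\tag{5}$$
is an adapted map $Y$ with $Y\mu\ll\mu$ and $U\circ Y=I$ a.s. Absolute continuity gives a meaning to $\dot u\circ Y$, since $\dot u$ is defined only up to null sets.

**Theorem 3** (Üstünel [1, 2, 3]). *The following are equivalent.*

- (a) *$U$ has an a.s. inverse.*
- (b) *Equation (5) has a strong solution.*
- (c) *$\rho\cdot L\circ U=1$ a.s.*
- (d) *There is exactly one measure $\nu\ll\mu$ with $U\nu=\mu$.*

*When they hold, $V$ is the inverse of $U$ and the unique strong solution of (5). If $E|u|_H^2<\infty$, they are also equivalent to*

- (e) *$E[L\log L]=\frac12E|u|_H^2$.*

*Proof.* Put $X=\rho\cdot L\circ U$ and $a=u+v\circ U=V\circ U-I$. By (3), $E[X]=E[L]=1$. By (4), $X=\rho(-\delta a)$.

(a)⇒(d). The measure $\rho\mu$ qualifies by (3). Any measure $\nu$ that qualifies satisfies $\nu=U^{-1}(U\nu)=U^{-1}\mu$.

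(d)⇒(c). The map $U$ sends both $\rho\mu$ and $(L\circ U)^{-1}\mu$ to $\mu$, so these measures coincide.

(c)⇒(a). The stochastic exponential of $-\int\dot a\cdot dw$ is a supermartingale with initial and terminal value $1$, so it is constant. Its quadratic variation is then $|a|_H^2=0$, which means $V\circ U=I$ a.s. Consequently $U\circ V=I$ holds $U\mu$-a.s., hence $\mu$-a.s. Also $V\mu\sim V(U\mu)=\mu$. Thus $V$ is the inverse.

(a)⇒(b). By the implications above, the inverse is the adapted map $V$, which solves (5). Any solution $Y$ satisfies $Y=V\circ U\circ Y=V$ a.s.

(b)⇒(a). Write $Y=I+y$, where $y=-u\circ Y\in L^0_a$. Identity (4) needed only absolute continuity, so it applies to $Y$ and gives $\rho\circ Y\cdot\rho(-\delta y)=1$.

Let $T_n$ be the first time that $\int_0^t|\dot y_s|^2ds$ reaches $n$, or $1$ if it never does. By Novikov's criterion, (3) applies to $y^{T_n}$. Almost surely $T_n=1$ for large $n$, so Fatou's lemma gives
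$$E[g\circ Y\;\rho(-\delta y)]\le E[g]\qquad\text{for all Borel }g\ge0.$$
Taking $g=f\rho$ yields $Y\mu\le\rho\mu$. Both are probability measures, so $Y\mu=\rho\mu\sim\mu$. Finally, $Y\circ U=I$ holds $Y\mu$-a.s., hence $\mu$-a.s.

(c)⇔(e). When $E|u|_H^2<\infty$, the variable $\log\rho$ is integrable with mean $-\frac12E|u|_H^2$. Also $E[\log L\circ U]=E[L\log L]$. The variable $\log X$ is integrable, because $\log X\le X$ and $L\log L\ge-1/e$. Therefore
$$\tfrac12E|u|_H^2-E[L\log L]=-E[\log X]=E[X-1-\log X].$$
The last integrand is nonnegative and vanishes only at $X=1$. ∎

**Corollary** ([1, §3]). *Suppose that $E[\rho(-\delta u)]=1$ and that (5) has a strong solution $V$. Then, for every stopping time $\tau$, the equation*
$$dS_t=-\big(\dot u_t1_{[0,\tau]}(t)\big)\circ S\,dt+dw_t,\qquad S_0=0,$$
*has the unique strong solution $S=V^{\tau\circ V}$.*

*Proof.* By Theorem 3, $U$ and $V$ are a.s. inverse. By Theorem 2, $S$ is an adapted a.s. inverse of $U^\tau$, so it solves the equation. Any strong solution $Y$ satisfies $Y=S\circ U^\tau\circ Y=S$ a.s. ∎

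## References

1. A. S. Üstünel, *Persistence of invertibility in the Wiener space*, Commun. Stoch. Anal. 4 (2010), no. 2, 201–213. arXiv:1005.5128.
2. A. S. Üstünel, *A necessary and sufficient condition for invertibility of adapted perturbations of identity on Wiener space*, C. R. Math. Acad. Sci. Paris 346 (2008), 897–900.
3. A. S. Üstünel, *Entropy, invertibility and variational calculus of adapted shifts on Wiener space*, J. Funct. Anal. 257 (2009), 3655–3689. arXiv:0903.3891.
4. A. S. Üstünel and M. Zakai, *Sufficient conditions for the invertibility of adapted perturbations of identity on the Wiener space*, Probab. Theory Related Fields 139 (2007). arXiv:math/0605433.
5. R. Lassalle and A. S. Üstünel, *Local invertibility of adapted shifts on Wiener space and related topics*, in Malliavin Calculus and Stochastic Analysis, Springer Proc. Math. Stat. 34 (2013), 25–76.
6. R. Lassalle, *Stochastic invertibility and related topics*, doctoral thesis, 2012. HAL tel-01136574.
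7. D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
8. I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.
9. J. Lehec, *Representation formula for the entropy and functional inequalities*, Ann. Inst. Henri Poincaré Probab. Stat. 49 (2013). arXiv:1006.3028.
10. K. Hartmann, *A general framework for variational calculus on Wiener space*, arXiv:1607.05542 (2016).
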